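\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\al{\alpha}
\newcommand\fld{{\mathbb F}}
\newcommand\one{\mathbf{1}}
\newcommand\Tr{\operatorname{Tr}}

\title{A sharp bound for independent sets\\ in the Erd\H{o}s-R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that, for every sufficiently large prime power $q$, the independence number of the Erd\H{o}s-R\'enyi
graph $ER(q)$ is at most $q^{3/2}-q+\sqrt q$, with equality if and only if $q$ is a power of $4$. This sharpens
an eigenvalue bound of Godsil and Newman. We determine the independence number for every power of $4$, and for
primes we improve the second term of the bound. We also raise the leading constant in the lower bound for
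primes from $0.192$ to $0.510$.
\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$. To each point $x$ of the projective plane $PG(2,q)$ we associate the line
$x^\perp$, consisting of the points $y$ with $x^Ty=0$. Joining $x$ to every point of $x^\perp$ produces the
Erd\H{o}s-R\'enyi graph $ER(q)$, which is regular of degree $q+1$ on $n=q^2+q+1$ vertices. The $q+1$ points
with $x\in x^\perp$ are called \textsl{absolute}, and they carry loops. They form a conic when $q$ is odd and a
line when $q$ is even. Absolute points are allowed in an independent set, so the independence number
$\al(ER(q))$ is the largest number of pairwise non-orthogonal points in the plane.

For independent sets without absolute points, the Delsarte-Hoffman bound is
\[ \rho(q)=q^{3/2}-q+\sqrt q. \]
Godsil and Newman~\cite{GN} extended that bound to graphs with loops. Up to an additive constant, their result
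for $ER(q)$ is
\begin{equation}\label{GN}
  \al(ER(q))<\rho(q)+\sqrt q.
\end{equation}
Small refinements appear in~\cite{KNPS,Nica}; the method of~\cite{Nica}, for instance, gives
$\rho(q)+(q+1)/(\sqrt q+1)$. For even $q$, Hobart and Williford~\cite{HW} proved that $\al(ER(q))<\rho(q)+2$.
In the other direction, Mubayi and Williford~\cite{MW} found an independent set of size $\rho(q)$ whenever $q$
is a power of $4$. For these orders two possible values remained.

Here we remove the extra term from \eqref{GN}. We prove that, for all sufficiently large $q$,
\[ \al(ER(q))\leq q^{3/2}-q+\sqrt q, \]
with equality if and only if $q$ is a power of $4$ (Theorem~\ref{thm:main}). For squares the range is explicit:
equality holds for all even squares $q\geq16$, and the inequality is strict for all odd squares $q\geq81$. For
primes we gain a term of larger order (Theorem~\ref{thm:prime}):
\[ \al(ER(p))\leq p^{3/2}-\tfrac{88}{81}\,p+O(\sqrt p). \]
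The starting point is that an independent set near the eigenvalue bound meets most lines in the same number of
points. We show that the exceptions, taken modulo $p$, lie on algebraic curves with very many rational points,
and then we ask which curves these could be.

The last part of the paper concerns lower bounds. For odd non-square $q$, the best bound we know of is
$120(q/73)^{3/2}$, or about $0.192\,q^{3/2}$ (see~\cite{MW,MPS}). We double the constant for every such $q$,
and obtain $0.510$ when $p$ is large (Theorem~\ref{thm:lower}). We do not determine the leading term of
$\al(ER(q))$ when $q$ is not a power of $4$; Section~\ref{sec:comp} records the gap that is left.

\section{General Framework}

Let $A$ be the adjacency matrix of $ER(q)$, with a $1$ on the diagonal for each loop. It is an incidence matrix
of the plane, so $A\one=(q+1)\one$ and $A^2=qI+J$. We write $\nu=\sqrt q$, whether or not this is an integer.
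All implied constants are absolute.

Throughout, $S$ is an independent set with $s$ vertices, $s_1$ of them absolute, and $z$ is its characteristic
vector. We put
\[ r_x=|S\cap x^\perp|,\qquad e=s-\rho(q),\qquad h=(A+\nu I)z-\nu\one. \]
The vector $h$ measures how far $S$ is from the case of equality in the Delsarte-Hoffman bound. From
$A^2=qI+J$ we get
\[ Ah=\nu(A+\nu I)z+(s-\nu q-\nu)\one=\nu h+e\one. \]
Since $\nu n=(q+\nu+1)\rho(q)$, the entries of $h$ sum to $(q+\nu+1)e$. Also $h^Tz=z^TAz=s_1$, and therefore
\[ h^Th=h^T(A+\nu I)z-\nu h^T\one=2\nu s_1+es-\nu(q+\nu+1)e. \]
This proves the following identities.

\begin{lemma}\label{lem:h}
  For any independent set $S$ in $ER(q)$:
  \begin{enumerate}[(a)]
    \item If $x\notin S$ then $h_x=r_x-\nu$. If $x\in S$ then $h_x=r_x$, which is $1$ when $x$ is absolute and
      $0$ otherwise.
    \item $Ah=\nu h+e\one$.
    \item $h^T\one=(q+\nu+1)e$.
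    \item $h^Th=2\nu s_1-e(2q-e)$.\qed
  \end{enumerate}
\end{lemma}

If $|e|\leq q$ then there are $q^2+O(q^{3/2})$ vertices outside $S$. The vertices of $S$ contribute only
$s_1\leq q+1$ to the sums in (c) and (d), so we can read off two moments.

\begin{corollary}\label{cor:moments}
  Suppose that $e=-\delta q$ with $|\delta|\leq1$, and choose $x$ uniformly from the vertices outside $S$. Then
  $r_x$ has mean $\nu-\delta+O(q^{-1/2})$ and variance $2\delta+O(q^{-1/2})$.\qed
\end{corollary}

We also need the numbers $r_x$ modulo $p$. Choose any line as the line at infinity and identify the remaining
points with $\fld_q^2$. The \textsl{support} of a polynomial in $X$ and $Y$ is the set of points of $\fld_q^2$
at which it is not zero. The affine part of $y^\perp$ is the zero set of a polynomial $L_y$ of degree at most
one, and $r_x$ counts the points $y\in S$ with $L_y(x)=0$. So $\sum_{y\in S}(1-L_y^{q-1})$ takes the value
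$r_x$ modulo $p$ at $x$. Subtracting a constant gives the next lemma.

\begin{lemma}\label{lem:poly}
  For any integer $j$, the affine points $x$ with $r_x\not\equiv j\pmod p$ form the support of a polynomial in
  $\fld_q[X,Y]$ of degree at most $q-1$.\qed
\end{lemma}

\section{Curves}

A support of this kind has the Cayley-Bacharach property, and it is a classical principle that small sets with
that property are concentrated on curves of low degree (see Ellia and Peskine~\cite{EP}). We prove the version
we need directly.

\begin{lemma}\label{lem:curves}
  Let $N\in\fld_q[X,Y]$ have degree at most $q-1$ and support $W$, where $0<|W|\leq q^2/4$. Then $W$ is covered
  by absolutely irreducible curves defined over $\fld_q$, whose degrees $m_i$ have sum $m<q/2$, such that at
  least $m_i(q+1-m)$ points of $W$ lie on the $i$-th curve and on no other. In particular,
  \[ |W|\geq m(q+1-m). \]
\end{lemma}

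\begin{proof}
We use polynomials over the algebraic closure of $\fld_q$. For $D\subseteq\fld_q^2$, let $H_D(d)$ be the
dimension of the space of functions on $D$ given by polynomials of degree at most $d$. A polynomial of degree
at most $2q-3$ sums to zero over $\fld_q^2$. If $M$ has support $D$, then $\sum_{x\in D}M(x)F(x)G(x)$ is a
non-degenerate bilinear form on the functions on $D$. Hence
\begin{equation}\label{CB}
  H_D(d)+H_D(d')\leq|D|\qquad\text{whenever}\quad d+d'+\deg M\leq2q-3.
\end{equation}
Put $U=X^q-X$ and $V=Y^q-Y$. By division, a polynomial $F$ that vanishes on $\fld_q^2$ can be written as
$aU+bV$, where $a$ and $b$ have degree at most $\deg F-q$.

Let $g$ be a non-zero polynomial of least degree that vanishes on $W$, and let $m$ be its degree. If
$m\geq q/2$, then \eqref{CB} with $M=N$, $d=\lfloor q/2\rfloor-1$ and $d'=\lceil q/2\rceil-1$ gives
\[ |W|\geq\binom{d+2}2+\binom{d'+2}2>\frac{q^2}4. \]
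So $m<q/2$. By minimality, $g$ has no repeated factor.

Let $g_i$ be an irreducible factor of $g$, of degree $m_i$. Put $M=Ng/g_i$ and let $D$ be its support. Then $D$
consists of the points of $W$ at which $g_i$ vanishes and no other factor does. It is not empty, again by
minimality.

Put $d=q-1-m$, so that $d\geq m$. We claim that $g_i$ divides every polynomial $F$ of degree at most $d$ that
vanishes on $D$. Both $g_iM$ and $FM$ vanish on $\fld_q^2$, so
\[ g_iM=aU+bV,\qquad FM=a'U+b'V, \]
where $a,b$ have degree at most $m-1$ and $a',b'$ have degree at most $q-2-m_i$. Eliminating $M$,
\[ (Fa-g_ia')U+(Fb-g_ib')V=0. \]
The two coefficients have degree at most $q-2$, while $U$ and $V$ are coprime of degree $q$. Hence $Fa=g_ia'$
and $Fb=g_ib'$. If $g_i$ did not divide $F$, it would divide both $a$ and $b$. Then $M=(a/g_i)U+(b/g_i)V$ would
have empty support. This proves the claim.

Now apply \eqref{CB} with $d'=m_i-1$. By the claim,
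\[ |D|\geq\binom{d+2}2-\binom{d-m_i+2}2+\binom{m_i+1}2=m_i(q+1-m). \]
Finally, scale $g_i$ so that one of its coefficients is $1$. Raising each coefficient to the power $q$ gives a
polynomial of the same degree that vanishes on $D$. By the claim it equals $g_i$, so $g_i\in\fld_q[X,Y]$.
\end{proof}

Over a prime field, curves with this many points are scarce. St\"ohr and Voloch~\cite[Theorem~0.1]{SV} showed
that an absolutely irreducible plane curve over $\fld_p$ of degree $d$, where $1<d<p$, has at most
$d(d+p-1)/2$ points in $\fld_p^2$. (Their hypothesis on flexes holds automatically in this range.)

Suppose that $q=p$ and $|W|\leq2p^2/9$. From $m(p+1-m)\leq|W|$ and $m<p/2$ we get $m<p/3$. A curve with
$m_i>1$ would satisfy $p+1-m\leq(m_i+p-1)/2$, which forces $3m\geq p+3$. So all the curves are lines.

\begin{corollary}\label{cor:lines}
  If a polynomial in $\fld_p[X,Y]$ has degree at most $p-1$ and its support has at most $2p^2/9$ points, then
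  the support is covered by fewer than $p/3$ lines.\qed
\end{corollary}

This can be read as a statement about words of small weight in the code of the plane. For related work on such
words, and on their connection with intersection numbers modulo $p$, see~\cite{SW,ASW,covers}.

\section{Bounds}\label{sec:bounds}

A prime power that is not a power of $4$ is a prime, a higher odd power of a prime, or an odd square. We take
these in turn.

\subsection{Primes}

Let $p$ be a large prime, let $S$ be a maximum independent set in $ER(p)$, and write $e=-\delta p$. By
\eqref{GN} we have $\delta>-p^{-1/2}$. We will show that $\delta\geq7/81-O(p^{-1/2})$, so we may assume that
$\delta\leq1/10$. Then $h^Th\leq p^2/4$ by Lemma~\ref{lem:h}(d).

Suppose there is an integer $j$ such that $r_x=j$ for all but at most $2p^2/9$ vertices. Then $h_x=j-\nu$ for
more than $p^2/2$ vertices, so $|j-\nu|<1$, and in particular $1<j<p$. As $r_x\in\{0,1\}$ on $S$, the support
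in Lemma~\ref{lem:poly} contains every affine point of $S$. By Corollary~\ref{cor:lines}, after adding the line
at infinity, there is a set $P$ of at most $p/3+1$ points such that the lines $x^\perp$ with $x\in P$ cover
$S$. Since $r_x\leq\nu+h_x$ for all $x$, the Cauchy-Schwarz inequality gives
\[
  s\leq\sum_{x\in P}r_x\leq\nu|P|+\sqrt{|P|\,h^Th}
   \leq\Bigl(\frac13+\frac1{\sqrt{12}}+o(1)\Bigr)p^{3/2}<\frac23\,p^{3/2}.
\]
This contradicts $\delta\leq1/10$.

So if $x$ is chosen uniformly outside $S$, then $r_x$ takes no value with probability more than $\lambda$,
where $\lambda=7/9+O(p^{-1/2})$. If $y$ is a second, independent choice, then $r_x=r_y$ with probability at most
$\lambda^2+(1-\lambda)^2$. The variance of $r_x$ is half the expected value of $(r_x-r_y)^2$, so it is at least
\[ \lambda(1-\lambda)=\frac{14}{81}-O(p^{-1/2}). \]
Comparing this with Corollary~\ref{cor:moments} gives the required bound on $\delta$.

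\begin{theorem}\label{thm:prime}
  If $p$ is prime, then
  \[ \al(ER(p))\leq p^{3/2}-\frac{88}{81}\,p+O(\sqrt p).\tag*{\qedsymbol} \]
\end{theorem}

\subsection{Odd Powers}

Here we use only that $r_x$ is an integer. This is the idea behind Soicher's clique adjacency
polynomial~\cite{Soicher}, which Bamberg and Rigg~\cite{BR} have applied to graphs on the internal and external
points of a conic.

Let $\theta$ be the distance from $\sqrt q$ to the nearest integer. Take a maximum independent set, with
$e=-\delta q$. Then $\delta>-q^{-1/2}$, and we may assume that $\delta\leq1$. Write the mean in
Corollary~\ref{cor:moments} as $j+f$, with $j$ an integer and $0\leq f<1$. Since $(r_x-j)(r_x-j-1)\geq0$, the
variance is at least $f(1-f)\geq\frac12\min\{f,1-f\}$. Hence
\[ 2\delta\geq\tfrac12(\theta-\delta)-O(q^{-1/2}), \]
and we have the following.

\begin{lemma}\label{lem:frac}
  For every prime power $q$,
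  \[ \al(ER(q))\leq\rho(q)-\tfrac15\theta q+O(\sqrt q).\tag*{\qedsymbol} \]
\end{lemma}

If $a$ is the integer nearest to $\sqrt q$, then $\theta q\geq|q-a^2|\sqrt q/3$. So $\al(ER(q))<\rho(q)$ unless
$|q-a^2|$ is less than some absolute constant. Schinzel and Tijdeman~\cite{ST} showed that, if a rational
polynomial $F$ has at least two simple zeros, then $F(a)=y^k$ has only finitely many integer solutions with
$y\geq2$ and $k\geq3$. We apply this to $F(a)=a^2+c$, for each of finitely many non-zero integers $c$.

\begin{corollary}\label{cor:oddpower}
  We have $\al(ER(q))<\rho(q)$ for all but finitely many of the prime powers $q=p^k$ with $k$ odd and
  $k\geq3$.\qed
\end{corollary}

\subsection{Odd Squares}

For squares, Lemma~\ref{lem:frac} gains nothing. We use Lemma~\ref{lem:curves} instead, to eliminate the
absolute points.

Let $q\geq81$ be an odd square, and suppose that $S$ is an independent set of size exactly $\rho(q)$. Then $h$
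is an integer vector with $h^Th=2\nu s_1$. Since $p$ divides $\nu$, we have $h_x\equiv r_x\pmod p$ for every
$x$. Choose a line at infinity that misses the conic of absolute points, and let $W$ be the set of affine
points with $h_x\not\equiv0\pmod p$. Then $W$ contains all the absolute points of $S$, and
\[ |W|\leq2\nu s_1\leq2\nu(q+1)\leq q^2/4. \]

Suppose that $s_1>0$. By Lemma~\ref{lem:poly}, we may apply Lemma~\ref{lem:curves} to $W$. The conic is not one
of the resulting curves, because it has only $q+1<2(q+1-m)$ points. B\'ezout's theorem therefore gives
$s_1\leq2m$, and so
\[ m(q+1-m)\leq|W|\leq4\nu m. \]
As $0<m<q/2$, this implies that $\nu<8$, which is false.

Thus $s_1=0$, and hence $h=0$. Every line now meets $S$ in $0$ or $\nu$ points; that is, $S$ is a maximal arc
of degree $\nu$. Ball, Blokhuis and Mazzocca~\cite{BBM} proved that, for odd $q$, the plane $PG(2,q)$ has no
maximal arc of degree strictly between $1$ and $q$. So $S$ does not exist.

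\begin{theorem}\label{thm:oddsquare}
  If $q$ is an odd square and $q\geq81$, then $\al(ER(q))\leq\rho(q)-1$.\qed
\end{theorem}

\section{Equality}

Now let $q\geq16$ be a power of $4$. We know that $\al(ER(q))\geq\rho(q)$ by~\cite[Theorem~6]{MW}. Suppose that
$S$ is an independent set of size $\rho(q)+1$. We first find how $S$ meets each line, and then show that this
pattern cannot occur.

\subsection{Intersection Numbers}

The absolute points form the line $o^\perp$, where $o=(1,1,1)$, and $o$ itself is not absolute. Since $e=1$, we
have $h^Th=2\nu s_1-2q+1$, so $s_1>0$. Hence $o\notin S$ and $h_o=s_1-\nu$. By Lemma~\ref{lem:h},
\begin{align*}
  \sum_{x\neq o}h_x(h_x-1)&=2\nu s_1-3q-\nu-(s_1-\nu)(s_1-\nu-1)\\
  &=-(s_1-2\nu)(s_1-2\nu-1).
\end{align*}
A product of two consecutive integers is never negative, so both sides vanish. Thus $s_1\geq2\nu$, and
$h_x\in\{0,1\}$ for $x\neq o$. By Lemma~\ref{lem:h}(b),
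\[ q+1\geq\sum_{x\in o^\perp}h_x=\nu(s_1-\nu)+1. \]
Therefore $s_1=2\nu$, $h_o=\nu$, and $h_x=1$ on $o^\perp$. These entries use up the whole sum in
Lemma~\ref{lem:h}(c), so all other entries of $h$ are zero.

Take $o^\perp$ as the line at infinity and $o$ as the origin, with coordinates chosen so that the vertical
direction is not in $S$. Let $S_0$ be the affine part of $S$, and let $Z\subseteq\fld_q$ be the set of slopes of
its $2\nu$ points at infinity. If $w$ is a point at infinity, then $w^\perp$ is the line joining $o$ and $w$.
The other affine lines through $w$ are the lines $v^\perp$ with $v\in w^\perp\setminus\{o,w\}$. Such a line
misses $S$ if $v\in S$, and otherwise meets it in $\nu$ points. Moreover $w^\perp$ meets $S$ only in $w$ if
$w\in S$, and otherwise in $\nu+1$ points. In coordinates this reads as follows.

\begin{lemma}\label{lem:pattern}
  Let $t\in\fld_q$, and consider the lines $Y+tX=c$ with $c\neq0$.
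  \begin{enumerate}[(a)]
    \item If $t\in Z$, each of them contains $\nu-1$ points of $S_0$.
    \item If $t\notin Z$, exactly $\nu+1$ of them miss $S_0$, and the rest contain $\nu$ points of $S_0$
      each.\qed
  \end{enumerate}
\end{lemma}

\subsection{The R\'edei Polynomial}

We differentiate a R\'edei polynomial, in the spirit of Ball and Blokhuis~\cite{BB}. Treating $t$ as a
variable, put
\[ B=\prod_{(x,y)\in S_0}\bigl(1+(y+tx)T\bigr)=\sum_{j\geq0}\sigma_j(t)T^j. \]
Here $\deg\sigma_j\leq j$. By Lemma~\ref{lem:pattern}, substituting an element of $\fld_q\setminus Z$ for $t$
turns $B$ into a polynomial in $T^\nu$, while substituting an element of $Z$ gives $(1+T^{q-1})^{\nu-1}$. So if
$j<q-1$ and $\nu\nmid j$, then $\sigma_j$ vanishes on $\fld_q$ and is the zero polynomial. Also $\sigma_{q-1}$
is $1$ on $Z$ and $0$ on the rest of $\fld_q$, whence
\begin{equation}\label{sigma}
  \sigma_{q-1}(t)=\sum_{u\in Z}\bigl(1+(t+u)^{q-1}\bigr).
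\end{equation}
It follows that
\[ B\equiv B_0\,\bigl(1+\sigma_{q-1}T^{q-1}\bigr)\pmod{T^q}, \]
where $B_0$ is a polynomial in $t$ and $T^\nu$ with $B_0\equiv1\pmod T$. On the other hand,
\[ \frac1B\frac{\partial B}{\partial t}=\sum_{j\geq1}G_j(t)T^j,\qquad
   G_j(t)=\sum_{(x,y)\in S_0}x(y+tx)^{j-1}. \]
Comparing the two, we see that $G_j=0$ if $j<q-1$ and $\nu\nmid j$, and that $G_{q-1}=\sigma_{q-1}'$.

Now fix $t\in\fld_q\setminus Z$. For $c\in\fld_q$, let $\xi(c)$ be the sum of the first coordinates of the
points of $S_0$ on the line $Y+tX=c$. The binomial coefficients $\binom{q-1}{j}$ are all odd, so
\[ \xi(c)=\sum_{(x,y)\in S_0}x\bigl(1+(c+y+tx)^{q-1}\bigr)
   =\xi(0)+G_{q-1}(t)\,c+\sum_{i=1}^{\nu-1}G_{q-i\nu}(t)\,c^{i\nu}. \]
Raising this to the power $\nu$ and using $c^q=c$, we obtain
\[ \xi(c)^\nu=\xi(0)^\nu+G_{q-1}(t)^\nu c^\nu+\sum_{i=1}^{\nu-1}G_{q-i\nu}(t)^\nu c^i. \]
The right side has degree at most $\nu$ in $c$, and by Lemma~\ref{lem:pattern}(b) it has at least $\nu+1$
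zeros. Hence $G_{q-1}(t)=0$. With $Q(t)=\prod_{u\in Z}(t+u)$, equation \eqref{sigma} now gives
\[ 0=\sigma_{q-1}'(t)=\sum_{u\in Z}\frac1{t+u}=\frac{Q'(t)}{Q(t)}. \]
So $Q'$ has at least $q-2\nu\geq2\nu$ zeros. But its degree is less than $2\nu$, and it is not the zero
polynomial, since $Q$ has simple zeros. This contradiction shows that $S$ does not exist.

\begin{theorem}\label{thm:even}
  If $q$ is a power of $4$ and $q\geq16$, then
  \[ \al(ER(q))=q^{3/2}-q+\sqrt q.\tag*{\qedsymbol} \]
\end{theorem}

The case $q=4$ is an exception. For an absolute point $w$, the other four absolute points and the three points
of $w^\perp\setminus\{o,w\}$ form an independent set of size $7=\rho(4)+1$, which is optimal by~\cite{HW}.

Theorems~\ref{thm:prime}, \ref{thm:oddsquare} and~\ref{thm:even} and Corollary~\ref{cor:oddpower} cover all
large prime powers between them, and give our main result.

\begin{theorem}\label{thm:main}
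  For every sufficiently large prime power $q$,
  \[ \al(ER(q))\leq q^{3/2}-q+\sqrt q, \]
  and equality holds if and only if $q$ is a power of $4$.\qed
\end{theorem}

\section{Lower Bounds}

In this section $q=p^k$, with $p$ and $k$ both odd. Non-degenerate symmetric bilinear forms on $\fld_q^3$ are
all equivalent up to a scalar, so we may define $ER(q)$ by the form $x_1y_1+x_2y_3+x_3y_2$. Call a set
$R\subseteq\fld_q^2$ \textsl{admissible} if
\[ xx'+y+y'\neq0 \]
for all $(x,y)$ and $(x',y')$ in $R$, distinct or not. Under $(x,y)\mapsto(x,y,1)$, the admissible sets are
the independent sets that have no absolute point and miss the line $x_3=0$. Let $\beta(q)$ be the largest size
of an admissible set, so that $\al(ER(q))\geq\beta(q)$.

The plan of confining inner products to an interval of integers, and of passing from $p$ to its odd powers,
comes from Mubayi and Williford~\cite{MW}. The improvement lies in the choice of region.

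\subsection{Extension Fields}

Write $k=2j+1$. The form $\Tr(xx')$ on $\fld_q$ is non-degenerate over $\fld_p$, so it has a totally isotropic
subspace $E$ of dimension $j$. Then $E^\perp=E\oplus\fld_pw$ for some $w$ with $\Tr(w^2)\neq0$. Put
$\phi(y)=\Tr(y)/\Tr(w^2)$. For $v,v'\in E$ and $a,a'\in\fld_p$ we have $\phi((v+aw)(v'+a'w))=aa'$. So if
$R\subseteq\fld_p^2$ is admissible, then applying $\phi$ shows that
\[ \{(v+aw,\,y): v\in E,\ (a,\phi(y))\in R\} \]
is admissible in $\fld_q^2$. It has $p^{3j}|R|$ elements.

\begin{lemma}\label{lem:lift}
  $\beta(q)\geq\beta(p)\,(q/p)^{3/2}$.\qed
\end{lemma}

\subsection{Prime Fields}

Our first construction uses the standard inner product, and the circular cone familiar from Witsenhausen's
problem on the sphere~\cite{Wit}. Consider the primitive vectors $v\in\mathbb Z^3$ with
\[ \|v\|^2<p,\qquad v_3>\sqrt{v_1^2+v_2^2}. \]
Any two of them, $v$ and $v'$, make an angle less than $\pi/2$, so $0<v^Tv'<p$. If they give the same point of
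$PG(2,p)$, then $p$ divides $v\times v'$. That vector has length less than $p$, so it is zero, and $v=v'$. We
thus have an independent set without absolute points.

The region is convex, with volume $\frac\pi3(2-\sqrt2)p^{3/2}$. For $d\leq\sqrt p$, the number of points of
$d\mathbb Z^3$ in it is $d^{-3}$ times the volume, with error $O(p/d^2)$. By M\"obius inversion it contains
$\gamma p^{3/2}+O(p)$ primitive vectors, where
\[ \gamma=\frac{\pi(2-\sqrt2)}{3\zeta(3)}=0.5103\ldots. \]
Discarding the points of one line, we find that $\beta(p)\geq\gamma p^{3/2}-O(p)$.

Our second construction has no error term. Fix a real number $a_0$, and consider the pairs of integers $(a,c)$
with
\[ 1\leq c\leq p-1,\qquad a\equiv c\pmod2,\qquad 2(a-a_0)^2<c. \]
Put $b=(c-a^2)/2$. For any two such pairs we have $(a-a')^2<c+c'<2p$, so
\[ aa'+b+b'=\tfrac12\bigl(c+c'-(a-a')^2\bigr) \]
is an integer strictly between $0$ and $p$. Since $|a-a'|<p$ and $|c-c'|<p$, the points $(a,b)$ are distinct
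modulo $p$, and they form an admissible set. Averaging its size over $a_0\in[0,2)$ gives
\[ \beta(p)\geq\sum_{c=1}^{p-1}\sqrt{c/2}\geq\frac{\sqrt2}3(p-1)^{3/2}. \]
The sum shows that $\beta(3)\geq2$, $\beta(5)\geq5$ and $\beta(7)\geq8$, and the last expression exceeds
$0.4\,p^{3/2}$ when $p\geq11$. In every case $\beta(p)\geq2(p/3)^{3/2}$. Lemma~\ref{lem:lift} carries both
constructions over to $\fld_q$.

\begin{theorem}\label{thm:lower}
  If $q$ is an odd power of an odd prime $p$, then
  \[ \al(ER(q))\geq\frac2{\sqrt{27}}\,q^{3/2}\qquad\text{and}\qquad
     \al(ER(q))\geq\bigl(\gamma-O(p^{-1/2})\bigr)q^{3/2}.\tag*{\qedsymbol} \]
\end{theorem}

\section{Comparing Bounds}\label{sec:comp}

The table gives the integer parts of the upper bounds for the first four squares to which our results apply.
Our entries for $q=16$ and $q=64$ are exact.

\begin{center}
\begin{tabular}{|cc|ccc|}
\hline
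$q$ & $\rho(q)$ & \cite{GN} & \cite{HW} & Theorems~\ref{thm:oddsquare} and~\ref{thm:even}\\
\hline
\hline
 16 &   52 &   55 &  53 &   52\\
 64 &  456 &  463 & 457 &  456\\
 81 &  657 &  665 & --  &  656\\
121 & 1221 & 1231 & --  & 1220\\
\hline
\end{tabular}
\end{center}

Some restriction on $q$ is needed in Theorem~\ref{thm:main}. We saw that the bound fails for $q=4$, and
Williford's values, tabulated in~\cite{GN}, show that it fails for every odd $q\leq13$. For example,
$\al(ER(13))=38$ while $\rho(13)<37.5$. We have not computed a threshold for non-squares.

For primes we now have
\[ (0.5103\ldots)\,p^{3/2}-O(p)\leq\al(ER(p))\leq p^{3/2}-\frac{88}{81}\,p+O(\sqrt p). \]
For odd squares and for odd powers of $2$, the best leading constants we know of in the lower bound remain
$1/2$ and $1/\sqrt2$ respectively~\cite{MW,MPS}. Mubayi and Williford~\cite{MW} asked whether independent sets
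of size $q^{3/2}+O(q)$ exist when $q$ is not a power of $4$. Theorem~\ref{thm:prime} limits the possible
coefficient of $p$, but it does not answer this question. By Corollary~\ref{cor:moments} and its proof, a
negative answer amounts to showing that the variance of $r_x$ outside $S$ cannot stay bounded when
$s\sim q^{3/2}$. For primes we have shown only that it stays away from zero.

\begin{thebibliography}{99}

\bibitem{ASW}
S.~Adriaensen, T.~Sz\H{o}nyi and Zs.~Weiner.
Multisets with few special directions and small weight codewords in Desarguesian planes.
arXiv:2411.19201.

\bibitem{BB}
S.~Ball and A.~Blokhuis.
An easier proof of the maximal arcs conjecture.
\emph{Proc. Amer. Math. Soc.} 126 (1998), 3377--3380.

\bibitem{BBM}
S.~Ball, A.~Blokhuis and F.~Mazzocca.
Maximal arcs in Desarguesian planes of odd order do not exist.
\emph{Combinatorica} 17 (1997), 31--41.

\bibitem{BR}
J.~Bamberg and J.~Rigg.
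On applications of the clique-adjacency polynomial to arbitrary finite graphs.
arXiv:2606.19820.

\bibitem{covers}
Codewords with prescribed line covers in $\mathrm{PG}(2,p)$.
Preprint, arXiv:2612.18222.

\bibitem{EP}
Ph.~Ellia and C.~Peskine.
Groupes de points de $\mathbf{P}^2$: caract\`ere et position uniforme.
In \emph{Algebraic Geometry (L'Aquila, 1988)}, Lecture Notes in Math. 1417, Springer, 1990, 111--116.

\bibitem{GN}
C.~D. Godsil and M.~W. Newman.
Eigenvalue bounds for independent sets.
\emph{J. Combin. Theory Ser. B} 98 (2008), 721--734.

\bibitem{HW}
S.~Hobart and J.~Williford.
The independence number for polarity graphs of even order planes.
\emph{J. Algebraic Combin.} 38 (2013), 57--64.

\bibitem{KNPS}
E.~de~Klerk, M.~W. Newman, D.~V. Pasechnik and R.~Sotirov.
On the Lov\'asz $\vartheta$-number of almost regular graphs with application to Erd\H{o}s-R\'enyi graphs.
\emph{European J. Combin.} 30 (2009), 879--888.

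\bibitem{MPS}
S.~Mattheus, F.~Pavese and L.~Storme.
On the independence number of graphs related to a polarity.
arXiv:1704.00487.

\bibitem{MW}
D.~Mubayi and J.~Williford.
On the independence number of the Erd\H{o}s-R\'enyi and projective norm graphs and a related hypergraph.
\emph{J. Graph Theory} 56 (2007), 113--127.

\bibitem{Nica}
B.~Nica.
A relative bound for independence.
arXiv:1901.00585.

\bibitem{ST}
A.~Schinzel and R.~Tijdeman.
On the equation $y^m=P(x)$.
\emph{Acta Arith.} 31 (1976), 199--204.

\bibitem{Soicher}
L.~H. Soicher.
On cliques in edge-regular graphs.
\emph{J. Algebra} 421 (2015), 260--267.

\bibitem{SV}
K.-O. St\"ohr and J.~F. Voloch.
Weierstrass points and curves over finite fields.
\emph{Proc. London Math. Soc.} (3) 52 (1986), 1--19.

\bibitem{SW}
T.~Sz\H{o}nyi and Zs.~Weiner.
Stability of $k \bmod p$ multisets and small weight codewords of the code generated by the lines of $PG(2,q)$.
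\emph{J. Combin. Theory Ser. A} 157 (2018), 321--333.

\bibitem{Wit}
H.~S. Witsenhausen.
Spherical sets without orthogonal point pairs.
\emph{Amer. Math. Monthly} 81 (1974), 1101--1102.

\end{thebibliography}

\end{document}
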